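\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\simfk}{\langle\sim_{f^{k}}\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Inv}{Inv}

\title{Rounding, folding and train tracks for free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Francaviglia and Martino. An irreducible automorphism of
a free product attains its minimal displacement on outer space, and the minimally displaced
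points are exactly those that carry an optimal train track map. The closed simplex of any such
point contains a simplicial train track.

Best Lipschitz maps come from the Helly property of subtrees. Minimally displaced points come
from rounding a map to a simplicial one by an averaging argument. The train track property is
proved by induction on the exponent, with a single fold as the inductive step.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $G=G_1*\dots*G_p*F_r$ be a free product, with no assumption on the factors $G_i$, and let
$\OO$ be its outer space, as defined by Guirardel and Levitt~\cite{GL}. An automorphism $\Phi$
that permutes the conjugacy classes of the $G_i$ acts on $\OO$. Let $\MM(\Phi)$ be the set of
trees that it moves least in the Lipschitz metric, and let $TT(\Phi)$ be the set of trees on
which it has an optimal train track representative. Francaviglia and Martino
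proved~\cite[Theorems 8.4 and 8.19]{FM15} that, for irreducible $\Phi$,
$$TT(\Phi)=\MM(\Phi)\neq\emptyset .$$
In particular $TT(\Phi)$ is closed. They also showed that the closed simplex of each of its
points contains a simplicial train track, and that strict train tracks are dense in it. We give
a new proof of all these statements (Theorem~\ref{thm:main} and Corollary~\ref{cor:dense}).

Train tracks were introduced for free groups by Bestvina and Handel~\cite{BH}, who construct one
by an algorithm. Their method was extended by Collins and Turner~\cite{CT} and by
Lyman~\cite{Ly}, and it gives existence only. The metric approach is due to Bestvina~\cite{Be};
see also Meinert~\cite{Me}. It finds a minimally displaced point by comparing the thick and thin
parts of outer space, and then perturbs that point until a complexity stops decreasing. The
proof in~\cite{FM15} follows this line. As the trees are not locally compact, it also needs an
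equivariant Ascoli--Arzel\`a theorem and a classification of candidate loops. A further argument
removes the perturbation, and a surgery makes the map simplicial. The theory is extended to
reducible automorphisms in~\cite{FM21}.

These steps are replaced here by three short arguments. To our knowledge they are new in this
setting, but each has a model in earlier work.

The first shows that the maximal stretching factor is the Lipschitz constant of some map. For
free groups this is a theorem of White; see~\cite{FM11,Ka}, and~\cite{FM15,Me} for more general
trees. We define the map one orbit at a time, using the Helly property. This is an equivariant
form of the extension method of Aronszajn and Panitchpakdi~\cite{AP}; compare the work of
Gu\'eritaud and Kassel~\cite{GK} in hyperbolic space.

The second shows that the real transition matrix of any representative is an average of integer
ones, one of which has spectral radius no larger than the Lipschitz constant. This gives at once
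a minimally displaced point and a simplicial map on it. Discreteness of spectral radii is used
as in~\cite{BH}, and our rounding generalises the valence-two homotopy of that paper.
In~\cite{Be,FM15} vertex images are moved to vertices only after a train track has been found.
Choosing the columns of a matrix one at a time against a positive vector is a standard device
for minimising spectral radii~\cite{Pr}.

The third uses the fact, known from~\cite{Be,FM15}, that folding preserves minimal displacement.
We observe that one small fold turns the gates of $f^{k+1}$ into the gates of the $k$-th power
of the folded map. An induction on $k$, over all minimising maps together, then shows that each
of them is already a train track map.

We take for granted basic Bass--Serre theory, two formulas for isometries of trees, and the
existence of a non-negative eigenvector for a non-negative matrix. The last is the simplest form
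of the Perron--Frobenius theorem, which~\cite{FM15} avoids. No result on train tracks or on the
Lipschitz metric is used. Remark~\ref{rem:conv} compares our definitions with those
of~\cite{FM15}.

\section{The outer space of a free product}
Throughout, the groups $G_i$ are non-trivial, $F_r$ is free of finite rank $r$, and $p+r\geq2$.
The last condition only discards the degenerate cases $G=G_1$ and $G=F_r$ with $r\leq 1$. It
implies that $G$ is not abelian.

\begin{Def}
The \emph{outer space} $\OO$ is the set of simplicial metric trees $T$ with a simplicial
isometric action of $G$, up to equivariant isometry, such that:
\begin{itemize}
\item the action is minimal and edges have trivial stabilisers (so there are no inversions);
\item for each $i$, exactly one orbit of vertices has stabilisers conjugate to $G_i$; these
vertices are called \emph{non-free};
\item the remaining vertices, called \emph{free}, have trivial stabiliser and valence at least
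three.
\end{itemize}
\end{Def}

We write $VT$ for the vertex set. The quotient $G\backslash T$ is a finite graph of rank $r$
with at most $p$ vertices of valence one or two. By Euler characteristic, it has at most
$3r+2p-3$ edges. A tree with finite quotient and no vertex of valence one is minimal. If its
stabilisers are as above, it therefore defines a point of $\OO$ once the free vertices of
valence two are forgotten.

The \emph{closed simplex} of $T$ consists of the points of $\OO$ obtained by giving the edges of
$T$ new invariant non-negative lengths, and collapsing those of length zero. The
\emph{simplicial topology} is the weak topology defined by the closed simplices.

Let $l_T(g)$ be the translation length of $g\in G$. Let $\Inv(g)$ be the axis of $g$ if it is
hyperbolic, and its fixed subtree otherwise. We recall from~\cite[\S1]{CM} that
\begin{align}
d(y,gy)&=l_T(g)+2\,d(y,\Inv(g)),\label{eq:disp}\\
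l_T(gh)&=l_T(g)+l_T(h)+2\,d(\Inv(g),\Inv(h))\quad\text{if }\Inv(g)\cap\Inv(h)=\emptyset.
\label{eq:prod}
\end{align}
The \emph{axes topology} is that of pointwise convergence of $l_T$. It is coarser than the
simplicial topology. All trees in $\OO$ have the same hyperbolic elements, and we set
$$\Lambda_R(A,B)=\sup_{g\text{ hyperbolic}}\frac{l_B(g)}{l_A(g)}\qquad(A,B\in\OO).$$

An \emph{$\OO$-map} $f:A\to B$ is an equivariant Lipschitz map; it is onto by minimality. It is
\emph{PL} if it sends each edge $[u,v]$ to $[f(u),f(v)]$ at constant speed, and
\emph{simplicial} if moreover $f(VA)\subset VB$. Every equivariant map $VA\to B$ extends to a PL
$\OO$-map. Such maps exist: send each non-free vertex to the vertex with the same stabiliser,
and choose the image of one vertex in each free orbit at will. Applying an $\OO$-map $f$ to a
point on the axis of $g$ gives $l_B(g)\leq\Lip(f)\,l_A(g)$. Hence
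\begin{equation}\label{eq:easy}
\Lambda_R(A,B)\leq\Lip(f)<\infty .
\end{equation}

\section{Equivariant Helly}
In this section we show that equality can be achieved in~\eqref{eq:easy}.

\begin{Lem}\label{lem:helly}
Let $B\in\OO$ and let $\mathcal C$ be a family of non-empty closed subtrees of $B$, any two of
which meet. Suppose that for every $g\in G$ the function $d(y,gy)$ is bounded on some member of
$\mathcal C$. Then the members of $\mathcal C$ have a common point.
\end{Lem}
\begin{proof}
Fix $b\in B$ and let $b_C$ be its projection to $C\in\mathcal C$. For $c\in C\cap C'$, both
$b_C$ and $b_{C'}$ lie on $[b,c]$, and the one farther from $b$ lies in $C\cap C'$. So the
segments $[b,b_C]$ are nested, and each $C$ contains the part of their union $R$ that lies
beyond $b_C$. If $R$ is bounded, the far endpoint of its closure is a common point.

Otherwise $R$ is a ray. Every $g$ has bounded displacement on a subray, so it fixes the end of
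$R$. Each commutator then fixes a subray pointwise, and so is trivial. This is impossible, as
$G$ is not abelian.
\end{proof}

\begin{Thm}\label{thm:white}
For all $A,B\in\OO$ there is an $\OO$-map $f:A\to B$ with $\Lip(f)=\Lambda_R(A,B)$.
\end{Thm}
\begin{proof}
Rescale $A$ so that $\Lambda_R(A,B)=1$; then $l_B\leq l_A$ on $G$. It is enough to find an
equivariant $1$-Lipschitz map $VA\to B$, and we build it one orbit at a time. Suppose that $f$
is defined on an invariant set $Z\subset VA$, possibly empty, and let $x\in VA\setminus Z$. For
$z\in Z$ and $g\in G$ put
$$D_z=\{y\in B: d(y,f(z))\leq d(x,z)\},\qquad C_g=\{y\in B: d(y,gy)\leq d(x,gx)\}.$$
By~\eqref{eq:disp}, $C_g$ is the closed neighbourhood of $\Inv(g)\subset B$ of radius
$\delta_g=\frac12\big(d(x,gx)-l_B(g)\big)\geq0$. We check that these subtrees meet in pairs.
\begin{itemize}
\item $D_z$ meets $D_{z'}$, because $d(f(z),f(z'))\leq d(z,z')\leq d(x,z)+d(x,z')$.
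\item $D_z$ meets $C_g$. Indeed $d(f(z),gf(z))\leq d(z,gz)\leq d(x,gx)+2d(x,z)$, so
$d(f(z),\Inv(g))\leq\delta_g+d(x,z)$ by~\eqref{eq:disp}.
\item $C_g$ meets $C_h$. Otherwise $d(\Inv(g),\Inv(h))>\delta_g+\delta_h$, and~\eqref{eq:prod}
gives the contradiction $l_B(gh)>d(x,gx)+d(x,hx)\geq d(x,ghx)\geq l_A(gh)$.
\end{itemize}
By Lemma~\ref{lem:helly} they have a common point $y$. Set $f(gx)=gy$. The conditions $y\in C_g$
and $y\in D_z$ say that this extension is well defined and $1$-Lipschitz on $Z\cup Gx$.
\end{proof}

\section{Minimally displaced points}
\subsection{Irreducibility and transition matrices}
Let $\Aut(G,\OO)$ be the group of automorphisms that permute the conjugacy classes of the $G_i$.
For $\Phi\in\Aut(G,\OO)$, the tree $\Phi T$ is $T$ with the action precomposed by $\Phi$. A map
$f:T\to T$ \emph{represents} $\Phi$ if it is an $\OO$-map $T\to\Phi T$, that is, if it is
Lipschitz and $f(gx)=\Phi(g)f(x)$.

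\begin{Def}
$\Phi$ is \emph{irreducible} if, whenever a representative $f:T\to T$ with $T\in\OO$ preserves a
proper $G$-invariant subgraph $W$, each component of $G\backslash W$ is a tree with at most one
non-free vertex.
\end{Def}

Collapsing the components of such a $W$ creates no new stabilisers and no free vertices of
valence less than three, so it gives a tree in $\OO$. \emph{From now on $\Phi$ is irreducible.}
Put
$$\lambda=\inf_{T\in\OO}\Lambda_R(T,\Phi T),\qquad
\MM(\Phi)=\{T\in\OO:\Lambda_R(T,\Phi T)=\lambda\}.$$
We have $\lambda\geq1$, because $l_T(\Phi^kg)\leq\Lambda_R(T,\Phi T)^k\,l_T(g)$ and the
translation lengths of hyperbolic elements in $T$ are bounded away from zero.

\begin{Def}
A \emph{minimal pair} $(T,f)$ is a tree $T\in\OO$ together with a representative $f:T\to T$ such
that $\Lip(f)\leq\lambda$.
\end{Def}

By~\eqref{eq:easy} and Theorem~\ref{thm:white}, $\MM(\Phi)$ is the set of trees that occur in
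minimal pairs.

Let $f:T\to T$ be any representative. Choose one edge $e_i=[u_i,v_i]$ in each orbit, and let
$\ell$ be the column vector of their lengths. Put $\gamma_i=[f(u_i),f(v_i)]$. The
\emph{transition matrix} $M$ of $f$ has the real entries
$$M_{ij}=\operatorname{length}(\gamma_i\cap Ge_j)/\ell_j .$$
Inequalities between vectors are meant coordinatewise. Since $(M\ell)_i$ is the length of
$\gamma_i$,
\begin{equation}\label{eq:sub}
M\ell\leq\Lip(f)\,\ell .
\end{equation}

Now choose in each $e_j$ an interior point $t_j\notin f(VT)$; this condition excludes only
finitely many points of $e_j$. Each component of $T\setminus\bigcup_jGt_j$ contains exactly one
vertex. Let $\nu$ send every point of the component to that vertex.

\begin{Def}
The \emph{rounding} $f_t$ is the simplicial representative that agrees with $\nu\circ f$ on $VT$.
\end{Def}

An edge $gе$ of the form $ge_j$ lies in $[\nu(x),\nu(y)]$ exactly when $gt_j$ lies in $[x,y]$.
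So the transition matrix $N$ of $f_t$ is the integer matrix
$$N_{ij}=\#(\gamma_i\cap Gt_j).$$
Thus \emph{the $j$-th column of $N$ depends only on $t_j$, and its mean over $t_j\in e_j$ is the
$j$-th column of $M$}. Also $M_{ij}=0$ implies $N_{ij}=0$, since no point of $Gt_j$ is an
endpoint of $\gamma_i$.

The next lemma is the only place where irreducibility is used.

\begin{Lem}[Change of lengths]\label{lem:lengths}
Let $f:T\to T$ be a representative with transition matrix $M$. Suppose that $\ell'\geq0$ is a
non-zero vector with $M\ell'\leq\mu\ell'$. Then the lengths $\ell'$ define a point $T'$ in the
closed simplex of $T$. It carries a representative $f'$ with $\Lip(f')\leq\mu$, which is
simplicial if $f$ is. In particular $\mu\geq\lambda$.
\end{Lem}
\begin{proof}
Let $W$ be the union of $VT$ and the edges of $\ell'$-length zero. If $\ell'_i=0<\ell'_j$, then
$M_{ij}=0$ and hence $N_{ij}=0$. So any rounding of $f$ preserves the proper subgraph $W$, and
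$T'\in\OO$ by irreducibility.

Let $c:T\to T'$ be the natural map, linear on edges. Then
$$d\big(cf(u_i),cf(v_i)\big)=(M\ell')_i\leq\mu\,\ell'_i .$$
Hence $cf|_{VT}$ descends to a $\mu$-Lipschitz map $VT'\to T'$. Its PL extension is the required
$f'$.
\end{proof}

\subsection{Existence of minimal pairs}
We write $\rho(N)$ for the spectral radius of a matrix $N$. If $N$ is non-negative, then
$\rho(N)$ is an eigenvalue with a non-negative eigenvector~\cite[Theorem 8.3.1]{HJ}.

\begin{Lem}[Rounding]\label{lem:round}
If $f$ is a representative with $\Lip(f)<\mu$, then the transition matrix $N$ of some rounding
of $f$ has $\rho(N)<\mu$.
\end{Lem}
\begin{proof}
Let $\mathbf 1$ be the row vector $(1,\dots,1)$. By~\eqref{eq:sub} the series
$w=\sum_{k\geq0}\mu^{-k}\,\mathbf 1M^k$ converges. It satisfies $w>0$ and
$wM=\mu(w-\mathbf 1)<\mu w$. The number $(wN)_j$ depends only on $t_j$ and has mean $(wM)_j$. So
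we can choose all the $t_j$ in such a way that $wN\leq wM<\mu w$. Multiplying by a non-negative
eigenvector for $\rho(N)$ gives $\rho(N)<\mu$.
\end{proof}

\begin{Thm}\label{thm:exist}
There is $\mu>\lambda$ with the following property. If $\Lambda_R(T,\Phi T)<\mu$, then there is
a minimal pair $(T',f')$ with $T'$ in the closed simplex of $T$ and $f'$ simplicial. In
particular $\MM(\Phi)\neq\emptyset$.
\end{Thm}
\begin{proof}
Integer matrices of size at most $3r+2p-3$ and spectral radius at most $\lambda+1$ have only
finitely many characteristic polynomials, because the coefficients are bounded integers. So
there is $\mu>\lambda$ such that no integer matrix of such a size has spectral radius in
$(\lambda,\mu)$.

Suppose that $\Lambda_R(T,\Phi T)<\mu$. By Theorem~\ref{thm:white} and Lemma~\ref{lem:round},
$T$ carries a simplicial representative whose matrix $N$ has $\rho(N)<\mu$. Hence
$\rho(N)\leq\lambda$. Apply Lemma~\ref{lem:lengths} to this representative, taking for $\ell'$ a
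non-negative eigenvector for $\rho(N)$.
\end{proof}

\subsection{Uniform stretching}
\begin{Lem}\label{lem:tight}
If $(T,f)$ is a minimal pair, then the restriction of $f$ to each edge multiplies all distances
by $\lambda$.
\end{Lem}
\begin{proof}
Put $P=M/\lambda$ and $s=\ell-P\ell$, so that $s\geq0$ by~\eqref{eq:sub}. Suppose that $s\neq0$.
The partial sums of $\sum_kP^ks$ telescope and are bounded by $\ell$, so $P^ks\to0$. Then
$P^k\to0$ on the invariant subspace spanned by the vectors $P^ks$, and $P$ has spectral radius
less than $1$ there. Therefore
$$\ell'=\sum_{k\geq0}\theta^{-k}P^ks$$
converges for some $0<\theta<1$. Now $\ell'\geq s$ and
$M\ell'=\theta\lambda(\ell'-s)\leq\theta\lambda\,\ell'$, which contradicts
Lemma~\ref{lem:lengths}.

So $s=0$, that is, $d(f(u),f(v))=\lambda\,d(u,v)$ for every edge $[u,v]$. As $f$ is
$\lambda$-Lipschitz, the same equality holds for any two points of the edge.
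\end{proof}

\section{Train tracks}
\subsection{Train track maps}
A \emph{direction} at $x\in T$ is a germ of segments issuing from $x$. No non-trivial element of
$G$ fixes a direction. A map $f$ that is injective on edges induces a map $Df$ on directions,
and we write $Df^k$ for $(Df)^k$. For directions $\xi,\eta$ at the same point, we write
$\xi\sim_{f^k}\eta$ if $Df^k(\xi)=Df^k(\eta)$. These relations increase with $k$, and their
union is denoted by $\simfk$.

\begin{Def}\label{def:tt}
A \emph{train track structure} on $T$ is a $G$-invariant equivalence relation on the directions
at each point, with at least two classes, or \emph{gates}, at every point. A path is
\emph{legal} if its two directions at each interior point are inequivalent.

A PL representative $f$ is a \emph{train track map} for this structure if it collapses no edge
and $Df$ sends inequivalent directions to inequivalent directions. It is \emph{optimal} if
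moreover it stretches all edges by the same factor.

We let $TT(\Phi)$ be the set of trees that carry an optimal train track map. We let $TT_0(\Phi)$
be the set of \emph{strict} train tracks, those for which the structure can be taken to be
$\sim_f$.
\end{Def}

Edges are legal, and a train track map sends legal paths to legal paths.

\begin{Rem}\label{rem:conv}
We spell out two conditions that are used in~\cite{FM15} but are not written in its definitions.
First, as in~\cite{Be}, the condition on $Df$ also applies at a vertex whose image is not a
vertex. Second, an optimal train track map stretches all edges equally. The formal definition of
an optimal map in~\cite{FM15} asks only that the union of the maximally stretched edges have at
least two $\sim_f$-classes at each of its vertices. This is too weak for
$TT(\Phi)\subset\MM(\Phi)$. For example, it holds for $a\mapsto ab$, $b\mapsto a$ on the rose
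with unit edges, where the displacement is $2$ but $\lambda=(1+\sqrt5)/2$. The maps that we
obtain on $\MM(\Phi)$ satisfy both versions of the definitions.
\end{Rem}

\subsection{Local folds}
Let $(T,f)$ be a minimal pair. Call $\varepsilon>0$ \emph{small} if it is less than half the
length of every edge, and $f(x)\notin VT$ whenever $0<d(x,VT)\leq\varepsilon$. By
Lemma~\ref{lem:tight}, and because there are finitely many orbits of edges, every $\varepsilon$
close enough to $0$ is small. For small $\varepsilon$, two segments of length $\varepsilon$ that
leave a vertex in $\sim_f$-equivalent directions have the same image, point by point.

\begin{Lem}\label{lem:two}
If $(T,f)$ is a minimal pair, then $\sim_f$ has at least two classes at every point.
\end{Lem}
\begin{proof}
Inside an edge this follows from Lemma~\ref{lem:tight}. If there is only one class at a vertex
$v$, then $f$ is constant on a sphere of small radius about $v$. Redefine $f$ to take this
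constant value on the whole ball, and do the same on the translates of the ball. We obtain a
minimal pair whose map collapses a segment, contrary to Lemma~\ref{lem:tight}.
\end{proof}

For small $\varepsilon$ we now \emph{fold}: at every vertex, we identify the initial segments of
length $\varepsilon$ of any two edges whose directions are $\sim_f$-equivalent. The closed
$\varepsilon$-balls about the vertices are disjoint stars, and each is replaced by a star with
one arm for each $\sim_f$-class. So the quotient is a tree $T'$. The quotient map $q:T\to T'$ is
equivariant and isometric on edges. Moreover $f=\bar f\circ q$ for a $\lambda$-Lipschitz map
$\bar f:T'\to T$. Put $f'=q\circ\bar f$.

\begin{Lem}[Folding lowers the exponent]\label{lem:fold}
The pair $(T',f')$ is minimal. If $x\in T$ satisfies $d(x,VT)\neq\varepsilon$, then $Dq$ induces
a bijection from the $\sim_{f^{k+1}}$-classes at $x$ to the $\sim_{(f')^k}$-classes at $q(x)$,
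for every $k\geq1$.
\end{Lem}
\begin{proof}
A vertex $v$ is identified with no other point, so $q(v)$ has the same stabiliser as $v$.
Suppose that $g$ fixes $q(x)$, where $x\notin VT$. Either $gx=x$, or $d(x,VT)\leq\varepsilon$
and $\Phi(g)$ fixes the point $f(x)\notin VT$. In both cases $g=1$. By Lemma~\ref{lem:two}, $T'$
has no vertex of valence one. Thus $T'\in\OO$. The map $f'$ represents $\Phi$ and is
$\lambda$-Lipschitz, so $(T',f')$ is minimal.

At every point of $T$, the maps $Dq$ and $Df$ identify the same pairs of directions. At vertices
this holds by construction, and elsewhere both maps are injective. Since $(f')^kq=qf^k$, for
directions $\xi,\eta$ at $x$ we get
\begin{align*}
Dq(\xi)\sim_{(f')^k}Dq(\eta)&\iff Dq\,Df^k(\xi)=Dq\,Df^k(\eta)\\
&\iff\xi\sim_{f^{k+1}}\eta .
\end{align*}
Finally, if $d(x,VT)\neq\varepsilon$, then every direction at $q(x)$ is the image of a direction
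at $x$.
\end{proof}

\begin{Prop}\label{prop:gates}
For every $k\geq1$ and every minimal pair $(T,f)$, the relation $\sim_{f^k}$ has at least two
classes at every point.
\end{Prop}
\begin{proof}
The case $k=1$ is Lemma~\ref{lem:two}. Assume the statement for $k$ and for all minimal pairs.
Given $(T,f)$ and $x\in T$, fold by a small $\varepsilon\neq d(x,VT)$. Then $\sim_{(f')^k}$ has
at least two classes at $q(x)$. By Lemma~\ref{lem:fold}, so does $\sim_{f^{k+1}}$ at $x$.
\end{proof}

\subsection{Train tracks and minimal displacement}
\begin{Thm}[Francaviglia--Martino]\label{thm:main}
Let $\Phi\in\Aut(G,\OO)$ be irreducible.
\begin{enumerate}[a)]
\item If $(T,f)$ is a minimal pair, then $f$ is an optimal train track map for $\simfk$.
\item $TT(\Phi)=\MM(\Phi)$. This set is non-empty, and it is closed in the axes topology and in
the simplicial topology.
\item The closed simplex of any $T\in TT(\Phi)$ contains a point that carries a simplicial
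optimal train track map.
\end{enumerate}
\end{Thm}
\begin{proof}
a) By Lemma~\ref{lem:tight}, $f$ is PL and stretches every edge by $\lambda$. The relation
$\simfk$ is $G$-invariant, and by its definition $Df$ sends inequivalent directions to
inequivalent ones. It remains to find two gates at each point $x$. If $x$ has finite valence,
the relations $\sim_{f^k}$ at $x$ are eventually constant, and Proposition~\ref{prop:gates}
applies. Otherwise $x$ is fixed by some $g\neq1$. Then $\xi$ and $g\xi$ are inequivalent for any
direction $\xi$ at $x$, because $Df^k(g\xi)=\Phi^k(g)Df^k(\xi)\neq Df^k(\xi)$.

b) Theorems~\ref{thm:white} and~\ref{thm:exist}, together with a), give
$\emptyset\neq\MM(\Phi)\subset TT(\Phi)$. For the other inclusion we argue as in~\cite{Be}. Let
$f:T\to T$ be a train track map that stretches all edges by $L$. Since there are at least two
gates everywhere, there is a legal ray. It crosses two oriented edges $e$ and $ge$ of the same
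orbit. Take the segment from the origin of $e$ to the origin of $ge$. Its translates by the
powers of $g$ form a legal line, which is the axis of $g$. The map $f^k$ sends this line to a
legal line and stretches it by $L^k$. So, for any $S\in\OO$,
$$L^k\,l_T(g)=l_T(\Phi^kg)\leq\Lambda_R(S,T)\,\Lambda_R(S,\Phi S)^k\,l_S(g).$$
Letting $k\to\infty$ gives $L\leq\Lambda_R(S,\Phi S)$. Hence $L\leq\lambda$ and
$T\in\MM(\Phi)$.

The set $\MM(\Phi)$ is closed because it is defined by the inequalities
$l_T(\Phi g)\leq\lambda\,l_T(g)$, for $g\in G$.

c) By b), Theorem~\ref{thm:exist} applies to $T$. By a), the simplicial map that it provides is
an optimal train track map.
\end{proof}

\begin{Rem}
Part a) covers every map $f$ on a tree $T\in\MM(\Phi)$ that is optimal in the weaker sense of
Remark~\ref{rem:conv}. Indeed, the construction in b), carried out for $\sim_f$ inside the
maximally stretched edges, gives a hyperbolic $g$ with $l_T(\Phi g)=\Lip(f)\,l_T(g)$. So
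$\Lip(f)\leq\lambda$.
\end{Rem}

Lemma~\ref{lem:fold} also gives the density statement of~\cite[Theorem 8.18]{FM15}.

\begin{Cor}\label{cor:dense}
$TT_0(\Phi)$ is dense in $\MM(\Phi)$ for the simplicial topology.
\end{Cor}
\begin{proof}
Let $(T,f)$ be a minimal pair. By the proof of Theorem~\ref{thm:main}\,a), a gate of $\simfk$
contains at most one direction from each orbit. So there are finitely many orbits of equivalent
pairs of directions at vertices, and there is a least $m\geq1$ such that $\sim_{f^m}$ equals
$\simfk$. We show by induction on $m$ that $T$ lies in the closure of $TT_0(\Phi)$. If $m=1$,
then $T\in TT_0(\Phi)$.

If $m>1$, fold by a small $\varepsilon$. At a point $q(x)$ with $d(x,VT)\neq\varepsilon$, the
relations $\sim_{(f')^k}$ are constant for $k\geq m-1$, by Lemma~\ref{lem:fold}. If
$d(x,VT)=\varepsilon$, then $\bar f(q(x))=f(x)$ is not a vertex, so $\sim_{f'}$ has at most two
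classes at $q(x)$. By Proposition~\ref{prop:gates}, the relations at $q(x)$ are then constant
for $k\geq1$. By induction, $T'$ lies in the closure of $TT_0(\Phi)$.

As $\varepsilon\to0$, the trees $T'$ stay in one simplex. Their edge lengths are affine in
$\varepsilon$ and define $T$ at $\varepsilon=0$. So $T$ lies in the closure too.
\end{proof}

\end{document}
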